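\documentclass[abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\setlist{itemsep=0pt}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{opr}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{exa}[thm]{Example}
\newcommand\Ccal{\mathcal{C}}
\newcommand\shape[2]{\begin{tikzpicture}[scale=.7]
 \foreach \i/\j in {#1}{\draw[fill=gray!10] (\i,\j) rectangle +(1,1);}
 \foreach \i/\j/\t in {#2}{\node[fill=white,inner sep=1pt] at (\i,\j) {\small$\t$};}
 \end{tikzpicture}}

\title{Folding tree-shaped polyominoes into cubes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When does a tree-shaped polyomino fold onto the unit cube, if it is creased
only along lattice edges and may cover a face several times? Aichholzer,
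Lehner and Lindorfer answered this by several case analyses, an induction and
a computer search.

We give a short proof of their classification. Once every crease is labelled
by the parity of its lattice line, a tree-shaped polyomino folds if and only
if it contains one of three small configurations. This criterion also
replaces the computer search, and it shows that six creases of $90^\circ$
always suffice.

We also show that their unlink test for folded polyominoes with holes is
incorrect as stated, and we repair it.
\end{abstract}

\section{Introduction}

Six squares of paper fold into a cube only if they form one of the eleven
cube nets. With more squares, some can be folded on top of others, and it is
much less clear which shapes work. Aichholzer et al.~\cite{aich18} posed this
problem for polyominoes and compared several folding models. If diagonal and
half-grid creases are allowed, then every tree-shaped polyomino with at least
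nine squares folds~\cite{cz}. We consider the more restrictive grid-folding
model, in which each lattice edge is folded by $\pm90^\circ$ or
$\pm180^\circ$ and there are no other creases.

\subsection*{Previous and new results}

For tree-shaped polyominoes, \cite{aich18} gives a dynamic programming
algorithm and studies bounding boxes with at most three rows. Polyominoes with
holes are treated in~\cite{aich19,ALL,LS}. The full classification of
tree-shaped polyominoes is due to Aichholzer, Lehner and
Lindorfer~\cite[Sec.~7]{ALL}. Apart from single rows and a few small bounding
sizes, the only ones that do not fold are two infinite classes and one shape
$P_W$ with seven squares.

Their proof reduces polyominoes to cube nets by $180^\circ$ folds. It has
separate case analyses for the sizes $2\times n$, $3\times n$ and
$4\times4$, a check of all extensions of $P_W$ by one square, and an induction
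for larger sizes. The $124+3942$ polyominoes of sizes $3\times3$ and
$3\times4$ are handled by computer. We know of no other proof.

Our main result is a new proof of this classification, see
Theorem~\ref{thm:main}. We never refold a shape into a smaller one. Instead we
give the creases labels which $180^\circ$ folds preserve, and read
foldability from the labels. Three configurations guarantee a folding, and
each size is settled by asking what their absence means. For $3\times3$ and
$3\times4$ this criterion takes the place of the computed lists. The proof
uses no result of~\cite{ALL}.

Some ingredients have earlier sources. Consistent mappings come
from~\cite{aich19}. Folding away leaves, and covering a ring of four faces
before the other two, are ideas from~\cite{aich18,ALL}. Lehner and
Shirley~\cite[proof of Thm.~3.1]{LS} use the parity of a lattice line to tell
which of those two faces a flap reaches.

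The other principal result of~\cite{ALL} relates valid foldings to unlink
recognition, and it needs a correction. Section~\ref{sec:unlink} gives a
counterexample to \cite[Thm.~3.4]{ALL} and a short proof of the reduction to
unlink recognition on which the algorithm of~\cite{ALL} relies. We do not
prove the converse reduction claimed in \cite[Thm.~3.5]{ALL}. The
classification is independent of all this.

We fix notation in Section~\ref{sec:notation}, deal with layers in
Section~\ref{sec:model} and with consistent mappings in
Section~\ref{sec:mapping}, and prove the classification in
Section~\ref{sec:tree}.

\section{Notation}\label{sec:notation}

Polyominoes are connected and may have slits. A \emph{hinge} of $P$ is a
lattice edge along which two squares of $P$ are joined. The dual $D(P)$ has
the squares as vertices and the hinges as edges. Until the end of
Section~\ref{sec:tree}, $P$ is \emph{tree-shaped}, that is, $D(P)$ is a tree.
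It has \emph{bounding size} $m\times n$ if it meets $m$ rows and $n$ columns.

Paths are taken in $D(P)$. A hinge lies \emph{between} two others if it is on
the path joining them. The \emph{sides} of a hinge $e$ are the two components
of $D(P)-e$. A \emph{strip} is a maximal set of squares connected by vertical
hinges, so it is part of a row. Seen from a hinge or strip $R$, a hinge $z$
lies \emph{beyond} another hinge $y$ if $y$ is on the path from $R$ to $z$.

Label the vertical lattice lines alternately $a,\bar a$ and the horizontal
ones alternately $b,\bar b$. Every square has one edge of each label, so
consecutive hinges of a path have different labels. Two hinges are
\emph{complementary} if their labels are $a,\bar a$ or $b,\bar b$. A
\emph{pivot} is a hinge with a complementary hinge on each of its sides. The
following observations also hold with the two directions exchanged.

\begin{obs}\label{obs:wide}
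A path from the first to the last column makes its first crossings of the
vertical lines from left to right. So for $n\ge4$ there is a pivot on the
second inner vertical line, and for $n\ge5$ there is a complementary pivot on
the third.
\end{obs}

\begin{obs}\label{obs:pivot}
Seen from a vertical pivot $e$, any other vertical hinge $x$ with a
complementary hinge beyond it is a pivot, because both vertical labels occur
on the side of $x$ containing $e$. In particular, every vertical hinge between
two vertical pivots is a pivot.
\end{obs}

\section{Folding model}\label{sec:model}

We use the model of~\cite{ALL}. A \emph{consistent mapping} is a continuous
map $\varphi$ from $P$ to the surface $\Ccal$ of the unit cube which takes
each square isometrically onto a face. A hinge is \emph{bent} if its two
squares cover different faces; otherwise it is folded by $180^\circ$. Since
$D(P)$ is a tree, we may prescribe the set of bent hinges freely.

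A \emph{folded state} is a piecewise linear embedding of $P$ in
$\mathbb R^3$. It is \emph{valid} if it is ambient isotopic to the flat state.
We say that $P$ \emph{folds onto} $\Ccal$ if some valid folded state is within
a fixed small distance of a surjective consistent mapping. A tree-shaped
polyomino is a disk, and any two piecewise linear embeddings of a disk in
$\mathbb R^3$ are ambient isotopic. So validity is automatic, and we only have
to avoid self-intersections.

For this it suffices to order the squares on each face, from the inside out,
so that the following hold at every edge of $\Ccal$.
\begin{enumerate}[label=(L\arabic*)]
\item The pairs of squares of two $180^\circ$ hinges do not interleave.
\item No square of a bent hinge is layered between the squares of a
$180^\circ$ hinge.
\item Two bent hinges have their squares in the same order on both faces.
\end{enumerate}
Indeed, stack slightly shrunken squares over the faces in this order. In a
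cross-section of a cube edge, the conditions say that the hinges can be drawn
as disjoint arcs. So we can join the squares by disjoint narrow bands. Nothing
has to be joined at the corners, because $P$ has no interior vertex.

\begin{lem}\label{lem:stack}
Let $K$ be a tree-shaped polyomino with at most five marked boundary edges.
Its squares can be ordered so that hinges with equal labels do not interleave,
and the square of a marked edge never lies between the two squares of a hinge
with the label of that edge.
\end{lem}
\begin{proof}
We use induction on the number of squares. If $D(K)$ is a path, take the order
along the path. If some leaf has no mark, order the other squares and insert
the leaf directly above its neighbour.

Otherwise some square has three hinges, and one of these, say $uv$, has a
label $\lambda$ carried by at most one mark. Cut $uv$ and mark the two new
boundary edges. Each part contains a leaf of $K$, hence an old mark, so each
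part has at most $4+1$ marks. Order both parts by induction and put one on top
of the other. The new marks ensure that $uv$ interleaves with no hinge
labelled $\lambda$. If the old mark labelled $\lambda$ lies between $u$ and
$v$, reverse the order of the part containing it.
\end{proof}

\begin{pro}\label{pro:six}
If $P$ has a surjective consistent mapping with at most six bent hinges, then
$P$ folds onto $\Ccal$.
\end{pro}
\begin{proof}
Cut the bent hinges and mark the resulting edges. This gives at most seven
pieces, each covering a single face. No piece has six marks, since then all
others would be adjacent to it and the opposite face would be uncovered.
Within a piece, two edges go to the same cube edge exactly when their labels
agree. Order each piece by Lemma~\ref{lem:stack}. At most one face carries two
pieces $K,K'$, and we put one of them entirely above the other. Now (L1) and
(L2) hold.

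Two bent hinges on the same cube edge must join $K$ and $K'$ to a common third
piece. As the pieces form a tree, there is at most one such pair of hinges. So
one of the two orders of $K$ and $K'$ satisfies (L3).
\end{proof}

\section{Consistent mappings to the unit cube}\label{sec:mapping}

Fix a consistent mapping $\varphi$, and write $-c$ for the face opposite to a
face $c$. For a square $s$ and a label $\lambda$, let $\varphi_\lambda(s)$ be
the face which meets $\varphi(s)$ along the image of the edge of $s$ labelled
$\lambda$. Thus $\varphi_{\bar a}=-\varphi_a$ and
$\varphi_{\bar b}=-\varphi_b$.

Reflection in a lattice line preserves all labels, so crossing a $180^\circ$
hinge changes neither $\varphi$ nor any $\varphi_\lambda$. Crossing a bent
hinge labelled $\lambda$ exchanges $\varphi$ with $\varphi_\lambda$ and keeps
the faces belonging to the two perpendicular labels. In particular:
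\begin{equation}\label{rule}
\parbox{.85\textwidth}{A bent hinge labelled $\lambda$ leads from $s$ onto the
face $\varphi_\lambda(s)$, and $\varphi_\lambda$ changes only across bent
hinges parallel to the lines labelled $\lambda$.}
\end{equation}

A \emph{span} is a pair of complementary bent hinges with no parallel bent
hinge between them. Its \emph{ends} are the first and last square of the
shortest path containing both hinges. If $\lambda$ is one of their labels,
then by \eqref{rule} $\varphi_\lambda$ has a constant value $c$ between the
hinges, and the ends cover $c$ and $-c$. We call $\pm c$ the \emph{axis} of
the span.

\begin{lem}\label{lem:span}
A path from a square covering $c$ to a square covering $-c$ contains a span
with axis $\pm c$. Hence a surjective $\varphi$ has spans with three different
axes.
\end{lem}
\begin{proof}
Shorten the path so that no inner square covers $c$ or $-c$. Its first hinge
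is then bent, say with label $\lambda$, and after it $\varphi_\lambda=c$. This
fails at the last square, so there is a next bent hinge parallel to the first.
It leads onto $c$ or $-c$. It is therefore the last hinge of the path, leads
onto $-c$, and is complementary to the first.
\end{proof}

The faces $\varphi_b$ and $\varphi_{\bar b}$ are constant along a strip. We
call them its \emph{poles}. By \eqref{rule}, a path leaving the strip covers
no pole before its first bent horizontal hinge, and this hinge leads onto the
pole given by its label.

\begin{lem}\label{lem:poles}
Let $\varphi$ be surjective and let $S$ be a strip. Suppose that, seen from
$S$, of any two complementary horizontal hinges one lies beyond the other.
Then some path from $S$ contains a horizontal hinge followed by a span whose
ends cover the poles of $S$.
\end{lem}
\begin{proof}
By assumption, the first bent horizontal hinges of all paths from $S$ have the
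same label, so they lead onto the same pole $c$. A path from $S$ to a square
covering $-c$ passes such a hinge. Apply Lemma~\ref{lem:span} to the rest of
this path.
\end{proof}

\section{Folding tree-shaped polyominoes}\label{sec:tree}

We first recall the exceptions found in~\cite{ALL}. The \emph{attachments} of
a strip $S$ are the components of $D(P)-S$. Each is joined to $S$ by a
horizontal hinge at a square which we call its \emph{root}.
\begin{itemize}
\item $P$ is in \emph{Class A} if it has two rows and a strip all of whose
attachments stay within one column of their roots.
\item $P$ is in \emph{Class B} if it has three rows and, up to reflection, a
strip with exactly one attachment, subject to two conditions. The attachment
lies in the two rows above the strip and within one column of its root. If the
square above the root is joined to both its left and its right neighbour, then
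it is also joined to the root.
\item $P_W$ is, up to symmetry, the path with steps right, right, up, right,
up, up.
\end{itemize}

Next we define the three configurations, see Figure~\ref{fig}.

\begin{dfn}
Let $e$ be a vertical pivot.
\begin{itemize}
\item A \emph{fork} at $e$ consists of two complementary horizontal hinges
$y,y'$, neither of which lies beyond the other as seen from $e$.
\item A \emph{step} at $e$ consists of another vertical pivot $x$, a
horizontal hinge $y$ between $e$ and $x$, and a hinge $g$ complementary to $e$
which equals $x$ or lies in the middle component of $D(P)-e-x$.
\item A \emph{tail} at $e$ consists of horizontal hinges $y,x,x'$ in this
order on a path from $e$, with $x,x'$ complementary, and a hinge $g$
complementary to $e$ which lies on the same side of $e$ as $y$, but not
between $y$ and $x$.
\end{itemize}
We use the same names when vertical and horizontal are exchanged. A polyomino
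without forks, steps and tails is called \emph{bare}.
\end{dfn}

\begin{figure}[ht]\centering
\shape{0/0,1/0,1/1,2/1,2/2,3/2}{1/.5/g',1.5/1/y,2/1.5/e,2.5/2/y',3/2.5/g}\quad
\shape{0/0,1/0,2/0,2/1,3/1,4/1}{1/.5/g',2/.5/e,2.5/1/y,3/1.5/x,4/1.5/x'}\quad
\shape{0/0,1/0,2/0,3/0,3/1,3/2,3/3}{1/.5/g',2/.5/e,3/.5/g,3.5/1/y,3.5/2/x,3.5/3/x'}\quad
\shape{0/0,1/0,2/0,2/1,3/1,3/2,3/3}{1/.5/a,2/.5/{\bar a},2.5/1/b,3/1.5/a,3.5/2/{\bar b},3.5/3/b}
\caption{A fork, a step with $g=x$, a tail, and $P_W$ with its labels. In
general the hinges of a configuration need not be adjacent.}\label{fig}
\end{figure}

Parts (b)--(d) below are Theorems 7.1, 7.2, 7.5 and 7.6 of~\cite{ALL}, where
(a) is also observed. Part (e) is new and includes the sizes $3\times3$ and
$3\times4$.

\begin{thm}\label{thm:main}
Let $P$ be tree-shaped with bounding size $m\times n$, where $m\le n$.
\begin{enumerate}[label=\textup{(\alph*)}]
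\item If $m=1$, or if $m=2$ and $n\le3$, then $P$ does not fold onto $\Ccal$.
\item If $m=2$ and $n\ge4$, then $P$ folds onto $\Ccal$ exactly when it is not
in Class A.
\item If $m=3$ and $n\ge5$, then $P$ folds onto $\Ccal$ exactly when it is not
in Class B.
\item If $m\ge4$, then $P$ folds onto $\Ccal$ exactly when it is not $P_W$.
\item For all $m$ and $n$, $P$ folds onto $\Ccal$ exactly when it has a fork,
a step or a tail.
\end{enumerate}
\end{thm}

All the foldings we need come from one construction.

\begin{pro}\label{pro:folds}
If $P$ has a fork, a step or a tail, then it folds onto $\Ccal$ with at most
six bent hinges.
\end{pro}
\begin{proof}
Let the pivot $e$ be vertical. For a fork, let $g$ be any hinge complementary
to $e$. For a step we may assume that $g$ is not between $y$ and $x$, since
otherwise $g$ is a pivot and can replace $x$; we then choose $x'$
complementary to $x$ and beyond it. In all cases choose $g'$ complementary to
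$e$ on the side not containing $g$. Bend exactly $g',e,g$ and either $y,y'$
(fork) or $y,x,x'$ (step or tail).

Both $\{g',e\}$ and $\{e,g\}$ are spans. Their ends cover the two faces at $e$
and their opposites, so only the poles of the strip through $e$ remain. In a
fork, $y$ and $y'$ lead onto the two poles. Otherwise $y$ leads onto one pole.
No hinge between $y$ and $x$ is bent, so the span $\{x,x'\}$ starts on this
pole and ends on the other. Now apply Proposition~\ref{pro:six}.
\end{proof}

It remains to understand bare polyominoes.

\begin{lem}\label{lem:nostep}
Suppose that $P$ is bare and its vertical pivots do not all lie in one strip.
Then they all have the same label, and any two of them have a horizontal hinge
between them.
\end{lem}
\begin{proof}
Some horizontal hinge has vertical pivots on both sides. As there is no step,
vertical pivots on different sides have equal labels, and hence all do. On the
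path from one vertical pivot to another, the hinge following the first has a
different label. So it is not a vertical pivot, and by
Observation~\ref{obs:pivot} it is horizontal.
\end{proof}

\subsection{Polyominoes of bounding size $2\times n$ and $3\times n$}

The two classes have a common description. Call $P$ a \emph{comb} if it has a
strip $S$ such that
\begin{enumerate}[label=(C\arabic*)]
\item seen from $S$, of any two complementary horizontal hinges one lies
beyond the other;
\item no path which starts at a root and stays in its attachment contains two
complementary hinges.
\end{enumerate}
By Lemma~\ref{lem:poles}, a comb does not fold onto $\Ccal$.

\begin{lem}
The combs with two rows form Class A, and those with three rows form Class B.
\end{lem}
\begin{proof}
Condition (C2) says that each such path crosses at most one vertical and at
most one horizontal lattice line. In particular it keeps every attachment
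within one column of its root. For two rows the converse holds, because a path
cannot re-enter the column of its root, and (C1) is void.

Consider a comb with three rows. Let $y$ join $S$ to an attachment, say with
label $b$. There are hinges labelled $\bar b$, and by (C1) they all lie beyond
$y$. A second attachment would thus also be joined by a hinge labelled $b$,
violating (C1). A hinge labelled $b$ inside the attachment would violate (C1)
or (C2). So there is one attachment, lying in the two rows above $S$, say, and
within one column of its root.

Conversely, for such an attachment (C1) holds. Condition (C2) fails exactly
when a path from the root passes sideways through the square above the root,
and this is what Class B excludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
By Proposition~\ref{pro:folds} it is enough to show that a bare $P$ of these
sizes is a comb. There is a vertical pivot, and we claim that all vertical
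pivots lie in one strip $S$. For $n\ge5$ this follows from
Observation~\ref{obs:wide} and Lemma~\ref{lem:nostep}. If it failed for size
$2\times4$, the same two statements would give two pivots on the middle line
with a horizontal hinge between them. Their middle component would consist of
all squares on one side of this line. It would thus reach an outer column and
contain a complementary hinge, giving a step.

Now (C1) holds because there is no fork. Suppose that $x$ and then $x'$
violate (C2) in an attachment joined by $y$. If they are vertical, then $x$ is
a pivot outside $S$ by Observation~\ref{obs:pivot}. If they are horizontal,
then $m=3$ and $n\ge5$, so $S$ contains two complementary pivots. Name them
$e,g$ so that $g$ and $y$ are on the same side of $e$. This is a tail at $e$.
\end{proof}

\subsection{Polyominoes of bounding size at least $4\times4$}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
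The labels along $P_W$ are $a\,\bar a\,b\,a\,\bar b\,b$. Each of the four
possible spans has the third or the fifth square as an end. So at most two
axes occur, and $P_W$ does not fold by Lemma~\ref{lem:span}.

Now let $P$ be bare with $m,n\ge4$. We show that $P=P_W$. There are pivots in
both directions. The following claims hold for every vertical pivot $e$ and
every horizontal pivot $f$.

\medskip\noindent Claim 1. \emph{Let $g$ be complementary to $e$ on the side
of $e$ containing $f$, and let $y$ be complementary to $f$ on the side of $f$
containing $e$. Then $e,y,g,f$ lie on a path in this order.}

\smallskip
As $y,f$ is not a fork at $e$, the hinge $y$ lies between $e$ and $f$. Choose
$x'$ complementary to $f$ and beyond it. As $y,f,x'$ and $g$ do not form a
tail at $e$, the hinge $g$ lies between $y$ and $f$.

\medskip\noindent Claim 2. \emph{Seen from $f$, exactly one hinge $g'$ lies
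beyond $e$.}

\smallskip
A horizontal hinge beyond $e$ is not complementary to $f$ by Claim~1, so it
would form a fork at $e$ with $y$. Thus all hinges beyond $e$ are vertical and
continue its strip. There is at least one, since $e$ is a pivot. If there were
two, the first would be a pivot, and Claim~1 would put a horizontal hinge
between it and $e$.

\medskip
Say $e$ has label $\bar a$ and $f$ has label $\bar b$. Suppose that $h\ne e$
is labelled $\bar a$. As $h,g'$ is not a fork at $f$, the hinge $h$ lies
between $e$ and $f$. Whichever of $g,h$ is closer to $e$ is a pivot by
Observation~\ref{obs:pivot}, and it has both $e$ and $g'$ beyond it. This
contradicts Claim~2. So $e$ is the only hinge labelled $\bar a$.
Symmetrically, $f$ is the only hinge labelled $\bar b$, and exactly one hinge
lies beyond it.

By Claim~1, all remaining hinges lie between $e$ and $f$, with every $b$
before every $a$. Consecutive labels differ, so $P$ is a path labelled
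$a\,\bar a\,b\,a\,\bar b\,b$. The labels alternate in each direction, so the
path never turns back, and $P=P_W$.
\end{proof}

\subsection{Polyominoes of the remaining sizes}

This subsection replaces the computer search of~\cite{ALL}. Parts (b)--(d) do
not depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
One direction is Proposition~\ref{pro:folds}. For the other, suppose that $P$
is bare and $\varphi$ is surjective. Among three spans with different axes two
are parallel, say vertical. The values of $\pm\varphi_a$ inside these two
spans differ, so some bent vertical hinge $e$, say labelled $\bar a$,
separates the inner squares of one from those of the other. The two spans
supply a bent hinge labelled $a$ on each side of $e$. In particular $e$ is a
pivot.

\medskip\noindent Case 1. \emph{All vertical pivots lie in one strip $S$.}

\smallskip
There is no fork, so by Lemma~\ref{lem:poles} some path from $e$ contains a
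horizontal hinge and then a span $x,x'$ whose ends cover the poles of $S$. The
hinge $x$ is horizontal, since otherwise it would be a vertical pivot outside
$S$. Let $y$ be the last horizontal hinge before $x$. As there is no tail, all
hinges labelled $a$ on this side of $e$ lie between $y$ and $x$. One of them,
$g$, is bent.

It follows that the hinge after $e$ on our path is horizontal, so no vertical
pivot lies between $e$ and $x$. Hence no hinge labelled $\bar a$ lies there:
before $g$ it would be a pivot, and after $g$ it would make $g$ a pivot. As
consecutive labels differ, $g$ is the only hinge between $y$ and $x$, and the
only vertical one between $e$ and $x$. By \eqref{rule}, the first end of the
span covers $\varphi_a(s)$ for a square $s$ of $S$. This is not a pole, a
contradiction.

\medskip\noindent Case 2. \emph{The vertical pivots do not lie in one strip.}

\smallskip
By Lemma~\ref{lem:nostep} they are all labelled $\bar a$. Choose two of them,
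$e_1$ and $e_2$, at maximal distance. Let $K_i$ be the outer component of
$D(P)-e_1-e_2$ at $e_i$, and let $s_i$ be its square at $e_i$. As there is no
step, every hinge labelled $a$ lies in $K_1$ or $K_2$.

Let $\{g,h\}$ be a vertical span, with $g$ labelled $a$ and in $K_i$. By
maximality and Observation~\ref{obs:pivot}, all vertical hinges between $e_i$
and $g$ are labelled $a$. Neither they nor $g$ are pivots, so seen from $e_i$
the hinge $h$ lies beyond none of these hinges, nor beyond $g$. They therefore
lie between $g$ and $h$ and are not bent. So the axis of the span is
$\pm\varphi_a(s_i)$. Thus vertical spans have at most two axes, and there is a
horizontal span.

Take any two vertical pivots and a horizontal hinge $y$ between them. Every
hinge $z$ complementary to $y$ lies between them too, since otherwise $y,z$ is
a fork at the pivot on the same side of $y$ as $z$. Both horizontal labels
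occur, so applying this twice shows that all horizontal hinges lie between the
two pivots. Consequently no third vertical pivot, and so no vertical hinge,
lies between $e_1$ and $e_2$.

No hinge between $e_1$ and $e_2$ is a horizontal pivot, because $e_1$ and a
hinge labelled $a$ in $K_2$ would form a fork at it. So there are exactly two
horizontal hinges. They form the only horizontal span, and its ends are the
inner squares of $e_1$ and $e_2$. If some $e_i$ is bent, its axis is
$\pm\varphi_a(s_i)$. If neither is bent, then
$\varphi_a(s_1)=\varphi_a(s_2)$. Either way at most two axes occur,
contradicting Lemma~\ref{lem:span}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We check that $P$ is bare, which is clear for $m=1$. For $m=2$ there are no
complementary horizontal hinges, so only a step at a vertical pivot is
possible. For $n\le3$ its hinges $g',e,y,x,x'$ would be all the hinges of $P$.
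Then $g=x$, and $P$ is a path labelled $a\,\bar a\,b\,a\,\bar a$, which meets
five columns.
\end{proof}

\section{An unlinked boundary does not certify a folding}\label{sec:unlink}

Now let $P$ be any polyomino. According to \cite[Thm.~3.4]{ALL}, a folded
state is valid if and only if its boundary is an unlink. This condition is not
sufficient.

\begin{exa}\label{exa}
The square knot is a band sum of a two-component unlink $U_1\cup U_2$. Thicken
each $U_i$ to a narrow untwisted annulus which meets the band at right angles
along its end. Thicken the band to a solid tube which meets each annulus in a
disk, and replace these two disks by the surface of the tube.

We obtain a sphere with four holes, that is, a folded state of any polyomino
with three holes. Its boundary consists of two untwisted parallel copies of
each $U_i$, so it is an unlink. But the surface contains the square knot,
since the long edges of the band run along the tube. Every simple closed curve
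on a valid folded state is unknotted, so this state is not valid.
\end{exa}

Adding some components to the boundary repairs the test. We use the standard
device of doubling a tangle. Related tests for the planarity of spatial graphs
are due to Scharlemann and Thompson~\cite{ST} and to Wu~\cite{Wu}. We also use
Dehn's lemma~\cite{Papa} in the following form: disjoint simple closed curves
on the boundary of a $3$-manifold which are contractible in the manifold bound
disjoint properly embedded disks. (Disjointness comes from the usual innermost
circle argument.)

\begin{thm}\label{thm:unlink}
From a folded state $F$ one can compute in polynomial time a link $L$ which is
an unlink if and only if $F$ is valid.
\end{thm}
\begin{proof}
We may assume that $P$ has a hole. Let $\Sigma=F(P)\subseteq S^3$. Choose a
bouquet $\Gamma$ in the interior of $\Sigma$ with one loop around each hole,
so that $\Sigma\setminus\Gamma$ is a collar of $\partial\Sigma$. Running the
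loops side by side along a spanning tree of a triangulation keeps their size
polynomial. Let $M$ be $S^3$ minus a small open ball around the vertex $v$ of
$\Gamma$, and let $T=\Gamma\cap M$. Glue $(M,T)$ to its mirror image $(M',T')$
along the boundary. The result is a $3$-sphere containing the link
\[ L=\partial\Sigma\cup T\cup T'. \]
To draw $L$, take a diagram of $\partial\Sigma\cup\Gamma$ and replace a small
disk around $v$ by a mirrored copy of the rest of the diagram of $\Gamma$.

If $F$ is valid, we may assume that $\Sigma$ lies in a plane. Together with
$\infty$, this plane meets $M$ in a disk. Then $L$ lies on the double of this
disk, which is a $2$-sphere, so $L$ is an unlink.

Conversely, let $L$ be an unlink. Then each component of $\partial\Sigma$ is
contractible in the complement of $T\cup T'$. Composing with the map which
folds $M'$ onto $M$, we see that it is contractible in
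$M\setminus T\subseteq S^3\setminus\Gamma$. Take a regular neighbourhood $N$
of $\Gamma$ which misses these homotopies, such that $\Sigma_0=\Sigma\cap N$
is $\Sigma$ with a collar removed. The components of $\partial\Sigma_0$ lie on
$\partial N$ and, via the collar, are contractible outside the interior of
$N$. By Dehn's lemma they bound disjoint disks there, which we may take to
avoid $\infty$. Filling the holes of $\Sigma_0$ with these disks gives an
embedded disk in $\mathbb R^3$. Hence $\Sigma_0$, and with it $\Sigma$, is
ambient isotopic to the flat state.
\end{proof}

Unlink recognition is in NP~\cite{HLP}, so the same holds for the validity of
a folded state. The decision algorithm of \cite[Sec.~4.1]{ALL} should test $L$
in place of the boundary.

\section*{Conclusion and open problems}

Forks, steps and tails decide foldability for tree-shaped polyominoes of every
size. Labels and spans also make sense for simply connected polyominoes, whose
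classification is left open in~\cite{ALL}. There the bent hinges can no longer
be chosen independently.

\begin{opr}
Is foldability of simply connected polyominoes described by finitely many
labelled configurations?
\end{opr}

The converse of the reduction in Theorem~\ref{thm:unlink} is sketched in
\cite[Thm.~3.5]{ALL} by joining annuli along the components of a link.
Example~\ref{exa} shows that joining unlinked annuli can destroy validity, and
we do not know how to find harmless connections efficiently.

\begin{opr}
Give a complete polynomial reduction from unlink recognition to the validity
of folded states of connected polyominoes.
\end{opr}

\end{document}
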